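\documentclass[11pt,oneside]{amsart}

\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\OO{\mathrm{O}}
\newcommand\SO{\mathrm{SO}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\mcO{\mathcal{O}}
\newcommand\mcP{\mathcal{P}}
\newcommand\mcR{\mathcal{R}}
\newcommand\mcZ{\mathcal{Z}}
\newcommand\mfa{\mathfrak{a}}
\newcommand\ov{\overline}
\newcommand\bs{\backslash}
\renewcommand\leq{\leqslant}
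\renewcommand\geq{\geqslant}

\title[Non-spherical sup-norms and positive definite functions]{The non-spherical sup-norm problem for $\GL(n)$ and positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blomer, Harcos, Maga and Mili\'cevi\'c that cusp forms of minimal $K$-type on $\GL_n(\ZZ)\bs\GL_n(\RR)$ obey a power saving sup-norm bound on compact sets, uniformly in all archimedean data. Generalized spherical functions are not needed: the test function is forced to decay because it is positive definite and has small $L^2$-norm. The matrix count reduces to elementary facts about quadratic lattices.
\end{abstract}

\maketitle

\section{Introduction}
One of the basic quantitative questions about an automorphic form is how large it can be at a single point. For vector-valued cusp forms of minimal $K$-type on $\GL(n)$, Blomer, Harcos, Maga and Mili\'cevi\'c~\cite{BHMM2} recently obtained a power saving over the bound that analysis alone provides. In this paper we prove their theorem, in its full generality, by a much shorter argument.

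\subsection{The sup-norm problem}
On a compact part of a locally symmetric space, the square of a normalized joint eigenfunction is bounded by the local spectral density \cite{Sa}. Near the cusps this can fail \cite{BT}. Iwaniec and Sarnak~\cite{IS} discovered that on arithmetic surfaces one can save a power by amplifying with Hecke operators. Their method was carried to rank two by Blomer and Pohl~\cite{BP}, to $\PGL(n)$ by Blomer and Maga~\cite{BM1,BM2}, and to most quasi-split groups by Marshall~\cite{Mar}.

These results concern spherical forms. Nontrivial $K$-types on certain compact quotients were treated by Ramacher and Wakatsuki~\cite{RW}. A saving in the dimension of the $K$-type was obtained in \cite{BHMM1} for $\SL_2(\CC)$, and then in \cite{BHMM2} for $\GL_n(\RR)$.

\subsection{Cusp forms and their archimedean data}
We adopt the setting of \cite{BHMM2}. Let $n\geq 2$ and
\[G:=\SL_n^\pm(\RR),\qquad K:=\OO(n),\qquad\Gamma:=\GL_n(\ZZ),\]
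and let $W$ be the symmetric group on $n$ letters. Normalize the Haar measure so that $\Gamma\bs G$ has volume one. Let $\pi\subseteq L^2(\Gamma\bs G)$ be a cuspidal automorphic representation; in particular, the Hecke operators act on it by scalars. Every unitary cuspidal representation of $\GL(n)$ of level one takes this form after a twist by some $|\det|^{it}$.

For $n=2r+s$, a discrete series representation $\sigma$ of $\SL_2^\pm(\RR)^r\times\{\pm1\}^s$ is given, up to the order of the factors, by lowest weights $\ell_1\geq\dotsb\geq\ell_r\geq 2$ and $s$ signs. Twist the $j$-th block by $|\det|^{\mu_j}$, where $2\sum_{j\leq r}\mu_j+\sum_{j>r}\mu_j=0$, and let $U^{\sigma,\mu}$ be the representation of $G$ obtained by normalized parabolic induction. (For $n=2$ and $r=1$ this is $\sigma$ itself.) Its infinitesimal character is the $W$-orbit of
\begin{equation}\label{infchar}
\left(\mu_1+\tfrac{\ell_1-1}{2},\,\mu_1-\tfrac{\ell_1-1}{2},\dotsc,\mu_r+\tfrac{\ell_r-1}{2},\,\mu_r-\tfrac{\ell_r-1}{2},\,\mu_{r+1},\dotsc,\mu_{r+s}\right)
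\end{equation}
in the space $\CC^n_0$ of vectors with coordinate sum zero. Being generic and unitary, $\pi$ is equivalent to some $U^{\sigma,\mu}$ with all $|\Re\mu_j|<1/2$; see \cite[Th.~14.10.20]{GH}.

Write $\Lambda_\varpi$ for the infinitesimal character of $\varpi\in\widehat G$, and $\dist$ for the Euclidean distance between $W$-orbits. The spectral density at $\pi$ is
\[\Delta(\pi):=\text{the Plancherel measure of }\bigl\{\varpi\in\widehat G:\dist(\Lambda_\pi,\Lambda_\varpi)<n\bigr\}.\]
The minimal $K$-type $\tau_\pi$ occurs in $\pi$ once. Let $V\subseteq\pi$ be the corresponding subspace, and let $\Phi=(\phi_1,\dotsc,\phi_{\dim\tau_\pi})$ be an orthonormal basis of $V$. We measure $\Phi$ pointwise by $\|\Phi(x)\|^2:=\sum_i|\phi_i(x)|^2$.

\subsection{The sup-norm bound}
The following is the main result of \cite{BHMM2}, stated there as Theorem~1.

\begin{theorem}\label{thm1}
For each $n\geq 2$ there is a constant $\delta=\delta(n)>0$ such that, for all $\pi$ and $\Phi$ as above and every compact set $\Omega\subseteq G$,
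\[\sup_{x\in\Omega}\|\Phi(x)\|\ll_\Omega\bigl(\Delta(\pi)\cdot\dim\tau_\pi\bigr)^{1/2-\delta}.\]
\end{theorem}

\begin{remark}
Our proof covers all $n\geq2$, and it allows $\pi$ to be non-tempered or close to the walls. We do not recover the other results of \cite{BHMM2}, such as the explicit exponent for $n=3$ or the bounds for individual generalized spherical functions.
\end{remark}

The proof is by amplification, so it needs a test function that decays away from $K$, and a bound for the number of Hecke translates of $x$ that return very close to $xK$. For the latter, \cite{BHMM2} relies on \cite{BM2}, where a double recursion over ranges of primes is combined with a theorem of Linnik type. (The Linnik-type input was removed by Maga and Z\'abr\'adi~\cite{MZ} in their work over $\ZZ[i]$.) We keep the amplifier of \cite{BM1} and the observation of \cite{BM2} that all close returns are exact similitudes of one algebraic quadratic form. Then, as Marshall~\cite{Mar} does for general groups, we discard the few primes that are bad for this form and count locally. For $\GL(n)$ the local count turns out to need no structure theory. It rests on the dimension bound for isotropic subspaces and on the uniqueness argument familiar from Kneser's neighbouring lattices~\cite{Kne}.

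\subsection{Positive definite functions}
The main simplification is on the analytic side. In \cite[\S\S2--4]{BHMM2}, the decay of the test function comes from explicit formulae for generalized spherical functions, which are then estimated for all $K$-types near the minimal one. We replace this analysis by a general inequality in which $\pi$ plays no role.

Let $\mfa$ be the space of real diagonal matrices of trace zero, with its Euclidean norm. We measure the distance from $K$ by
\[|k_1e^Xk_2|:=\|X\|,\qquad k_1,k_2\in K,\quad X\in\mfa.\]
If $\tau\in\widehat K$ has dimension $d$ and character $\chi$, we say that a function $F$ on $G$ is \emph{of type $\tau$} if it is invariant under conjugation by $K$ and
\begin{equation}\label{type}
F(g)=d\int_KF(gk)\chi(k)\,dk,\qquad g\in G.
\end{equation}

\begin{theorem}\label{thm2}
For each $C>0$ there is a constant $c=c(n,C)>0$ with the following property. Let $\tau\in\widehat K$ be arbitrary, and let $F\in C_c^\infty(G)$ be positive definite, of type $\tau$, and supported in $|g|\leq C$. Then
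\[F(g)\ll_C R^{n^2}\dim\tau\cdot\|F\|_2+F(1)\,(1+R|g|)^{-c},\qquad g\in G,\quad R\geq 1.\]
\end{theorem}

The reason is that the average of $|F|^2$ over $K$ is bi-$K$-invariant and still positive definite. It is therefore a superposition of \emph{elementary} spherical functions with nonnegative weights. The low frequencies carry little weight if $\|F\|_2$ is small, and the high frequencies decay away from $K$. Trading a $K$-type for a $K$-invariant object at the price of its dimension is a well-known device in the theory of matrix coefficients; compare Cowling, Haagerup and Howe~\cite{CHH}.

In our application, both $F(1)$ and $\|F\|_2^2$ are $O(\mcZ)$, where
\[\mcZ:=\Delta(\pi)\cdot\dim\tau_\pi,\]
while $\dim\tau_\pi\ll\mcZ^{1/3}$. The first term in Theorem~\ref{thm2} is then $O(R^{n^2}\mcZ^{5/6})$, and we gain by taking for $R$ a small power of $\mcZ$.

Thus only $L^2$-bounds for the test function are required. To construct it we follow the plan of \cite[\S4.7, \S6]{BHMM2}: use a function of the infinitesimal character, and exploit that the real parts of the relevant characters lie on one side of $\Re\Lambda_\pi$. We shorten this step by using Arthur's multiplier theorem, and by symmetrizing with a product, which makes Tur\'an's power sum theorem unnecessary.

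\subsection{Plan of the paper and notations}
Section~\ref{background} recalls the minimal $K$-type and the Plancherel measure. Theorem~\ref{thm2} is proved in Section~\ref{decay}, and the test function is constructed in Section~\ref{PW}. Sections~\ref{pretrace} and~\ref{counting} contain the arithmetic and complete the proof of Theorem~\ref{thm1}. The results we quote are general theorems of representation theory and harmonic analysis, stated where they are used. Nothing from the literature on the sup-norm problem is assumed.

Outside Section~\ref{decay} we write $\tau:=\tau_\pi$ and $d:=\dim\tau$. Compact groups carry their Haar probability measure, and $f^*(g):=\ov{f(g^{-1})}$. Implied constants may depend on $n$, and in Section~\ref{counting} also on $\Omega$. Exponents never depend on $\Omega$.

\section{Background on representations}\label{background}

\subsection{The minimal \texorpdfstring{$K$}{K}-type}\label{Ktypes}
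Put $m:=\lfloor n/2\rfloor$. Weights of $K$ refer to the block diagonal torus $\SO(2)^m$. The positive roots are $e_i\pm e_j$ for $i<j$, together with the $e_i$ if $n$ is odd. An irreducible representation of $K$ has a highest weight $\lambda_1\geq\dotsb\geq\lambda_m\geq0$. Its restriction to $\SO(n)$ is either irreducible of highest weight $\lambda$, or the sum of two irreducible representations of highest weights $(\lambda_1,\dotsc,\lambda_{m-1},\pm\lambda_m)$. Its multiset of weights is invariant under all sign changes.

For $\pi=U^{\sigma,\mu}$, the minimal $K$-type has multiplicity one \cite[Ch.~6]{Vo} and highest weight of the form
\[\lambda=(\ell_1,\dotsc,\ell_r,1,\dotsc,1,0,\dotsc,0);\]
see \cite[Prop.~4.3]{Lin}. Let $\ell:=(\ell_1,\dotsc,\ell_r,0,\dotsc,0)\in\ZZ^m$, and for $a\in\RR^m$ put
\[a^\sharp:=\tfrac12(a_1,\dotsc,a_m,0,-a_m,\dotsc,-a_1)\in\RR^n,\]
where the middle zero is omitted if $n$ is even. If $\Re\mu$ is bounded, then the real part of \eqref{infchar}, sorted decreasingly, is $\ell^\sharp+O(1)$. We fix a representative $z\in\Lambda_\pi$ with decreasing real parts, so that
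\begin{equation}\label{Rez}
\Re z=\lambda^\sharp+O(1).
\end{equation}

\subsection{The Plancherel measure}
Harish-Chandra's Plancherel theorem \cite[Th.~27.3]{HC} (see also \cite[Ch.~XIII]{Kna}) states that
\begin{equation}\label{plancherel}
\|f\|_2^2=\int_{\widehat G}\|\varpi(f)\|_{\mathrm{HS}}^2\,d\varpi,\qquad f\in C_c^\infty(G).
\end{equation}
The measure $d\varpi$ is the image of a measure $\sum_\sigma\kappa(\sigma,\nu)\,d\nu$ under $(\sigma,\nu)\mapsto U^{\sigma,i\nu}$. Here $\sigma$ runs through the discrete series for all decompositions $n=2r+s$, the vector $\nu$ is real, and $d\nu$ is Lebesgue measure in dimension $r+s-1$ (a point mass in dimension zero). If $y$ denotes the vector \eqref{infchar} for $U^{\sigma,i\nu}$, then the explicit formula for the density gives
\begin{equation}\label{density}
\kappa(\sigma,\nu)\asymp\prod_{i<j}\kappa_{ij}(|y_i-y_j|),
\end{equation}
where each function $\kappa_{ij}(t)$ is one of $t$, $t\tanh t$, $t\coth t$. Set
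\[D(y):=\prod_{i<j}(1+|y_i-y_j|),\qquad y\in\CC^n_0.\]
Then $\kappa(\sigma,\nu)\ll D(y)$, and the triangle inequality shows that
\begin{equation}\label{slow}
D(y)\ll D(y')\,(1+\|y-y'\|)^{n^2},\qquad y,y'\in\CC^n_0.
\end{equation}

\begin{lemma}\label{sizes}
We have $d^2\ll D(z)\ll\Delta(\pi)$. In particular, $1\leq d\ll\mcZ^{1/3}$.
\end{lemma}

\begin{proof}
By Weyl's dimension formula,
\[d\ll\prod_{i<j\leq m}(1+\lambda_i-\lambda_j)(1+\lambda_i+\lambda_j)\prod_{i\leq m}(1+\lambda_i)^{n-2m}.\]
Each factor on the right occurs twice in $D(2\lambda^\sharp)$. Hence $d^2\ll D(\lambda^\sharp)\ll D(\Re z)\leq D(z)$ by \eqref{Rez} and \eqref{slow}.

Now write $\pi=U^{\sigma,\mu}$, and consider $U^{\sigma,i\nu}$ for $\nu$ in the ball $\|\nu-\Im\mu\|\leq 1/2$. Its infinitesimal character $Wy$ is within $\sqrt n/2+1<n$ of $\Lambda_\pi$. Two entries of $y$ from the same block differ by at least $1$. For two entries from different blocks, the imaginary part of the difference is a nonzero linear function of $\nu$. So on at least half of the ball we have $|y_i-y_j|\gg1$ for all $i\neq j$, and there $\kappa(\sigma,\nu)\gg D(y)\gg D(z)$ by \eqref{density} and \eqref{slow}. This proves $\Delta(\pi)\gg D(z)$.
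\end{proof}

\section{Bounds for positive definite functions}\label{decay}

\subsection{Elementary spherical functions}
Let $H:G\to\mfa$ be the Iwasawa projection, defined by $g\in Ke^{H(g)}N$ with $N$ the upper unitriangular group, and let $\rho$ be half the sum of the positive roots of $G$. The functions
\[\varphi_\nu(g):=\int_{\SO(n)}e^{(i\nu-\rho)(H(gk))}\,dk,\qquad\nu\in\mfa^*,\]
are bi-$K$-invariant and bounded by $1$. For $\Psi\in C_c^\infty(K\bs G/K)$ we have the inversion formula
\begin{equation}\label{inversion}
\Psi(g)=\int_{\mfa^*}\widehat\Psi(\nu)\varphi_\nu(g)\,d^*\nu,\qquad\widehat\Psi(\nu):=\int_G\Psi(g)\varphi_{-\nu}(g)\,dg,
\end{equation}
where the positive measure $d^*\nu$ has density $\ll(1+\|\nu\|)^{n(n-1)/2}$. Moreover, $\Psi\mapsto\widehat\Psi$ turns convolution into multiplication, and it extends to an isometry of $L^2(K\bs G/K)$ onto $L^2(\mfa^*,d^*\nu)^W$. See \cite[Ch.~IV, \S7]{He}.

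The next lemma is a weak form of \cite[Th.~2]{BP}, which gives $c=1/4$. We use the same rescaling as there, but since any exponent will do, no analysis of critical points is necessary.

\begin{lemma}\label{spherical}
For each $C>0$ there is a constant $c=c(n,C)>0$ such that
\[\varphi_\nu(g)\ll_C(1+\|\nu\|\cdot|g|)^{-2c},\qquad\nu\in\mfa^*,\quad|g|\leq C.\]
\end{lemma}

\begin{proof}
We may assume that $g=e^{tX}$ and $\nu=\|\nu\|\nu_0$ with $0<t\leq C$ and $\|X\|=\|\nu_0\|=1$. Then
\[\varphi_\nu(g)=\int_{\SO(n)}e^{it\|\nu\|\omega(k)}e^{-\rho(H(gk))}\,dk,\qquad\omega(k):=t^{-1}\nu_0\bigl(H(e^{tX}k)\bigr).\]
Since $H$ is real-analytic and vanishes on $K$, the phase $\omega$ is real-analytic in $(t,X,\nu_0,k)$, also at $t=0$. At the signed permutation matrices it takes the values $\nu_0(wX)$, $w\in W$. These have mean zero, and they are not all zero because $WX$ spans $\mfa$. So for no $(t,X,\nu_0)$ is $\omega$ constant on the connected group $\SO(n)$. Consequently, near every point $(t,X,\nu_0,k)$ some derivative of $\omega$ in $k$, of positive order, is bounded away from zero.

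These points range over a compact set, so finitely many neighbourhoods suffice, and the orders are at most some $J=J(n,C)$. Apply a partition of unity and van der Corput's lemma \cite[Ch.~VIII, Prop.~5]{St}. It states that $\int e^{iT\omega}a\ll T^{-1/j}$ if a derivative of $\omega$ of order $j\geq1$ is bounded away from zero on the support of $a$, uniformly as long as $\|\omega\|_{C^{j+1}}$ and $\|a\|_{C^1}$ stay bounded. Together with $|\varphi_\nu|\leq1$, this proves the lemma with $2c=1/J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Let $d:=\dim\tau$, and put
\[\Psi(g):=\int_K|F(gk)|^2\,dk=\int_K\int_K|F(k_1gk_2)|^2\,dk_1\,dk_2.\]
The two expressions agree because $F$ is invariant under conjugation by $K$. We have
\begin{equation}\label{Psi}
|F(g)|^2\leq d^2\,\Psi(g),\qquad F(1)^2=d^2\,\Psi(1).
\end{equation}
Indeed, the inequality follows from \eqref{type} by Cauchy--Schwarz. The equality holds because the class function $F|_K$ is, by \eqref{type}, a multiple of $\ov\chi$.

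Products of positive definite functions are positive definite. Hence so is $|F|^2=F\ov F$, and so is its two-sided average $\Psi$. Convolution with $\Psi$ is therefore a positive operator on $L^2(K\bs G/K)$, which means that $\widehat\Psi\geq0$. Using also $\Psi\geq0$, $|\varphi_\nu|\leq1$ and \eqref{inversion} at $g=1$, we obtain
\[0\leq\widehat\Psi(\nu)\leq\int_G\Psi(g)\,dg=\|F\|_2^2,\qquad\int_{\mfa^*}\widehat\Psi(\nu)\,d^*\nu=\Psi(1).\]
Split the inversion formula at $\|\nu\|=R$. On the ball, which has measure $O(R^{n^2})$, use the first relation. Outside the ball, use the second relation and Lemma~\ref{spherical}. For $|g|\leq C$ this gives
\[\Psi(g)\ll_C R^{n^2}\|F\|_2^2+\Psi(1)\,(1+R|g|)^{-2c}.\]
The theorem now follows from \eqref{Psi}.\qed

\section{Paley--Wiener theory}\label{PW}

\subsection{Multipliers}
By a \emph{Paley--Wiener function of radius $C$} we mean a function
\[h(y)=\int_\mfa\eta(X)e^{y_1X_1+\dotsb+y_nX_n}\,dX,\qquad y\in\CC^n_0,\]
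where $\eta$ is smooth and supported in $\|X\|\leq C$. Radii add under multiplication. We use the following case of Arthur's multiplier theorem \cite[Th.~III.4.2]{Ar}. If such an $h$ is $W$-invariant, and $f_0\in C_c^\infty(G)$ is left and right $K$-finite and supported in $|g|\leq1$, then there is an $f\in C_c^\infty(G)$ supported in $|g|\leq C+1$ such that
\begin{equation}\label{arthur}
\varpi(f)=h(\Lambda_\varpi)\,\varpi(f_0),\qquad\varpi\in\widehat G.
\end{equation}

\subsection{Harish-Chandra parameters}
Write $S_i(a):=a_1+\dotsb+a_i$ for the partial sums of a vector. The following lemma is a coarse version of results in \cite[\S4.7, \S6.2]{BHMM2}. Allowing errors $O(1)$ spares us all case distinctions.

\begin{lemma}\label{barrier}
Let $\varpi=U^{\sigma',i\nu}$ with $\nu$ real, and assume that $\tau$ occurs in $\varpi$. Then
\begin{align}
\label{onesided}\Re S_i(z-y)&\geq-O(1),\qquad y\in\Lambda_\varpi,\quad 1\leq i\leq n-1,\\
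\label{multiplicity}[\varpi:\tau]&\ll\bigl(1+\dist(\Lambda_\pi,\Lambda_\varpi)\bigr)^{n^2}.
\end{align}
\end{lemma}

\begin{proof}
Let $\ell'=(\ell'_1,\dotsc,\ell'_{r'},0,\dotsc,0)\in\ZZ^m$ be the vector attached to $\sigma'$, and put $T:=\SO(2)^{r'}$. By Frobenius reciprocity, $[\varpi:\tau]\leq\dim\Hom_T(\tau,\sigma')$. The restriction $\sigma'|_T$ is multiplicity-free, and its characters $(a_1,\dotsc,a_{r'})$ satisfy $|a_i|\geq\ell'_i$. Changing signs, we infer that
\begin{equation}\label{weights}
[\varpi:\tau]\leq2^m\,\#\{\text{weights $a$ of $\tau$, with multiplicity, such that $a_i\geq\ell'_i$ for all $i$}\}.
\end{equation}

The functionals $S_1,\dotsc,S_m$ are nonnegative on the positive roots of $K$. Hence a weight $a$ counted in \eqref{weights} satisfies $S_i(\ell')\leq S_i(a)\leq S_i(\lambda)$ for $i\leq m$. Such a weight exists, so $S_i(\ell'^\sharp)\leq S_i(\lambda^\sharp)$ for all $i\leq n$. Sorting a vector decreasingly can only increase its partial sums, and it turns $\Re y$ into $\ell'^\sharp+O(1)$. Thus \eqref{onesided} follows from \eqref{Rez}.

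The functional $S:=S_1+\dotsb+S_m$ is at least $1$ on every positive root. Put $t:=S(\lambda-\ell')\geq0$; then the weights in \eqref{weights} satisfy $S(a)\geq S(\lambda)-t$. By \S\ref{Ktypes} and the Poincar\'e--Birkhoff--Witt theorem, their weight spaces are spanned by ordered monomials of degree at most $t$ in the negative root vectors, applied to at most two highest weight vectors. Hence $[\varpi:\tau]\ll(1+t)^{n^2}$. Sorting does not increase distances, so $t\ll\|\lambda-\ell'\|\ll1+\dist(\Lambda_\pi,\Lambda_\varpi)$, and \eqref{multiplicity} follows.
\end{proof}

\subsection{Construction of the test function}

\begin{theorem}\label{thm3}
There is a function $f\in C_c^\infty(G)$ such that $\pi(f)$ is the identity on $V$, while $F:=f*f^*$ is of type $\tau$, is supported in $|g|\leq C$ for some $C=C(n)$, and satisfies
\[F(1)\ll\mcZ,\qquad\|F\|_2^2\ll\mcZ.\]
\end{theorem}

\begin{proof}
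Fix a smooth probability density $b$ on $\RR$ supported in $[0,1]$, and put
\[\widehat b(\zeta):=\int_0^1b(t)e^{-t\zeta}\,dt,\qquad h_0(y):=\prod_{i=1}^{n-1}\widehat b\bigl(S_i(z-y)\bigr),\qquad h(y):=1-\prod_{w\in W}\bigl(1-h_0(wy)\bigr).\]
Since $S_1,\dotsc,S_{n-1}$ are coordinates on $\CC^n_0$, the function $h_0$ is a Paley--Wiener function whose radius depends only on $n$. The same holds for $h$, which is a polynomial without constant term in the functions $h_0(wy)$. Clearly $h$ is $W$-invariant, and $h(z)=1$ because $h_0(z)=1$.

Integration by parts gives $\widehat b(\zeta)\ll_A(1+|\zeta|)^{-A}$ for $\Re\zeta\geq-O(1)$ and every $A>0$. If $\varpi$ is as in Lemma~\ref{barrier}, then \eqref{onesided} yields $h_0(y)\ll_A(1+\|z-y\|)^{-A}$ for all $y\in\Lambda_\varpi$. Expanding the product, we get
\begin{equation}\label{hdecay}
h(\Lambda_\varpi)\ll_A\bigl(1+\dist(\Lambda_\pi,\Lambda_\varpi)\bigr)^{-A}.
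\end{equation}

Next let $u$ be a smooth probability density on $G$, invariant under conjugation by $K$ and supported in $|g|\leq1$. As $\tau$ has multiplicity one, $\pi(u)$ acts on $V$ by a scalar $u_\pi$. By concentrating $u$ near the identity we arrange that $|u_\pi|\geq1/2$. The function
\[f_0(g):=\frac d{u_\pi}\int_Ku(gk)\chi(k)\,dk\]
is of type $\tau$, hence left and right $K$-finite. Now \eqref{arthur} provides an $f$, supported in a ball of radius depending only on $n$, such that
\[\varpi(f)=u_\pi^{-1}h(\Lambda_\varpi)\,\varpi(u)P_\tau,\qquad\varpi\in\widehat G,\]
where $P_\tau$ is the projection onto the $\tau$-isotypic subspace. In particular, $\pi(f)$ is the identity on $V$. Each operator $\varpi(F)=\varpi(f)\varpi(f)^*$ commutes with $K$ and equals $\varpi(F)P_\tau$. These operators determine $F$, so $F$ is of type $\tau$.

Finally, $\varpi(f)$ has norm at most $2|h(\Lambda_\varpi)|$ and rank at most $d\,[\varpi:\tau]$. Since $F(1)=\|f\|_2^2$, the Plancherel formula \eqref{plancherel} and the bounds \eqref{density}, \eqref{slow}, \eqref{multiplicity}, \eqref{hdecay} give
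\begin{align*}
F(1)+\|F\|_2^2&\ll d\int_{\widehat G}\bigl(|h(\Lambda_\varpi)|^2+|h(\Lambda_\varpi)|^4\bigr)[\varpi:\tau]\,d\varpi\\
&\ll d\,D(z)\sum_{\sigma'}\int\bigl(1+\dist(\Lambda_\pi,\Lambda_{U^{\sigma',i\nu}})\bigr)^{-n-1}\,d\nu.
\end{align*}
By \eqref{infchar}, the pairs $(\sigma',\nu)$ at distance at most $t$ have measure $O((1+t)^n)$. So the last sum is $O(1)$, and Lemma~\ref{sizes} finishes the proof.
\end{proof}

We fix these $f$ and $F$ for the rest of the paper. The function $F$ is positive definite, so Theorem~\ref{thm2} and Lemma~\ref{sizes} show, with $c=c(n)>0$, that
\begin{equation}\label{Fbounds}
|F(g)|\leq F(1)\ll\mcZ,\qquad F(g)\ll R^{n^2}\mcZ^{5/6}+\mcZ\,(1+R|g|)^{-c}\qquad(g\in G,\ R\geq1).
\end{equation}

\section{The amplified pretrace inequality}\label{pretrace}
From now on, all functions on $G$, including $|\cdot|$, are extended to $\GL_n(\RR)$ so as to be invariant under positive scalars.

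\subsection{Hecke operators}
For a prime $p$ and $j\geq1$, put $M(p^j):=\Gamma\diag(p^j,1,\dotsc,1)\Gamma$. We fix representatives $\alpha$ for $\Gamma\bs M(p^j)$. Under $\alpha\mapsto\alpha^{-1}\ZZ^n$ they correspond bijectively to the lattices that contain $\ZZ^n$ with cyclic quotient of order $p^j$. Hence
\begin{equation}\label{degree}
\#\bigl(\Gamma\bs M(p^j)\bigr)=\#\mathbb P^{n-1}(\ZZ/p^j\ZZ)\leq2p^{j(n-1)}.
\end{equation}
Let $t_j(p)$ be the corresponding Hecke eigenvalue of $\pi$, so that $\sum_\alpha\Phi(\alpha x)=t_j(p)\Phi(x)$. The following lemma is \cite[Cor.~4.3]{BM1}; we include a short proof.

\begin{lemma}\label{hecke}
For every prime $p$ there is an index $1\leq j\leq n$ such that $|t_j(p)|\gg p^{j(n-1)/2}$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dotsc,\xi_n$ be the Satake parameters of $\pi$ at $p$; their product is $1$. The explicit Satake isomorphism \cite[Ch.~III, \S2 and Ch.~V, \S3]{Mac} gives the formal identity
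\[1+\Bigl(1-\frac1p\Bigr)\sum_{j\geq1}\frac{t_j(p)}{p^{j(n-1)/2}}\,T^j=\prod_{i=1}^n\frac{1-\xi_iT/p}{1-\xi_iT}.\]
The logarithm of the right-hand side is $\sum_{k\geq1}(1-p^{-k})(\xi_1^k+\dotsb+\xi_n^k)T^k/k$. Suppose that $|t_j(p)|\leq\epsilon p^{j(n-1)/2}$ for all $j\leq n$, where $\epsilon\leq1$. Then the first $n$ power sums of the $\xi_i$ are $O(\epsilon)$, and Newton's identities give $1=\xi_1\dotsm\xi_n\ll\epsilon$.
\end{proof}

\subsection{Positivity}
Let $1\leq j\leq n$, and let $\mcP$ be a set of primes in $[L,2L]$ that satisfy the bound of Lemma~\ref{hecke} with this $j$. The kernel $k_f(x,y):=\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y)$ is continuous and compactly supported in $y\in\Gamma\bs G$. Unfolding, and using that $\pi(f)$ is the identity on $V$, we find
\[\int_{\Gamma\bs G}k_f(x,y)\phi_i(y)\,dy=\phi_i(x),\qquad\int_{\Gamma\bs G}k_f(x,y)\ov{k_f(x',y)}\,dy=\sum_{\gamma\in\Gamma}F(x^{-1}\gamma x').\]
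Apply Bessel's inequality to the orthonormal system $\ov{\phi_1},\dotsc,\ov{\phi_d}$ and the function
\[y\mapsto\sum_{p\in\mcP}\frac{|t_j(p)|}{t_j(p)}\sum_{\alpha\in\Gamma\bs M(p^j)}k_f(\alpha x,y),\]
whose inner product with $\ov{\phi_i}$ is $\phi_i(x)\sum_{p\in\mcP}|t_j(p)|$. The result is
\begin{equation}\label{amplified}
(\#\mcP)^2L^{j(n-1)}\|\Phi(x)\|^2\ll\sum_{p,q\in\mcP}\ \sum_{\alpha\in\Gamma\bs M(p^j)}\ \sum_{\beta\in M(q^j)}\bigl|F(x^{-1}\alpha^{-1}\beta x)\bigr|.
\end{equation}
We shall count the pairs $(\alpha,\beta)$ directly, without multiplying out in the Hecke algebra.

\section{Counting}\label{counting}
Fix $x\in\Omega$, and let $L$ be sufficiently large in terms of $\Omega$. Let $p,q\in[L,2L]$ be primes, let $1\leq j\leq n$, and let $(\alpha,\beta)$ be as in \eqref{amplified}. The matrix $g:=\alpha^{-1}\beta$ has $|\det g|=(q/p)^j\asymp1$, and $p^jg$ is integral. Therefore
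\begin{equation}\label{bounded}
|x^{-1}gx|\ll1\qquad\Longrightarrow\qquad g,\,g^{-1}\ll1\quad\text{and}\quad p^jg\ll L^n.
\end{equation}
For a constant $B>0$ to be chosen, let $\mcR_j(p,q)$ be the set of pairs $(\alpha,\beta)$ with $|x^{-1}gx|\leq L^{-B}$. The matrices $g$ arising from these sets, for all $j$, $p$, $q$, will be called \emph{returns}.

\subsection{An invariant quadratic form}
The next lemma is a variant of the exchange lemma of \cite{BM2}.

\begin{lemma}\label{form}
There is a constant $B=B(n)$ for which the following holds. There are a number field $E\subseteq\RR$ and a nonsingular symmetric matrix $Q$ over its ring of integers such that
\begin{equation}\label{similitude}
g^TQg=|\det g|^{2/n}Q\qquad\text{for every return $g$},
\end{equation}
and only $O(1)$ primes in $[L,2L]$ divide the norm of $\det Q$.
\end{lemma}

\begin{proof}
In this proof, the exponents $O(1)$ depend only on $n$, and not on $B$. Write \eqref{similitude} as
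\[(p^jg)^TQ\,(p^jg)-\theta_gQ=0,\qquad\theta_g:=|\det(p^jg)|^{2/n},\]
and regard these conditions, for all returns together, as a linear system in the entries of a real symmetric matrix $Q$. Each $\theta_g$ is an $n$-th root of an integer. By \eqref{bounded}, the coefficients are algebraic integers all of whose conjugates are $O(L^{2n})$. By the definition of a return, the bounded matrix $Q_0:=x^{-T}x^{-1}$ of determinant $1$ satisfies each equation up to an error $O(L^{2n-B})$.

Select a maximal linearly independent set of equations. It has at most $n^2$ members, so its coefficients generate a field $E$ of degree at most $n^{n^2}$. The minors of this subsystem are integers of $E$ whose conjugates are $\ll L^{O(1)}$. A nonzero minor has norm at least $1$ in absolute value, and so it has absolute value $\gg L^{-O(1)}$. Cramer's rule now shows two things. First, the solution space has a basis $Q_1,\dotsc,Q_t$ whose entries are integers of $E$ with conjugates $\ll L^{O(1)}$. Second, it contains a matrix $Q_0+O(L^{O(1)-B})$. We choose $B$ so that this error is $O(L^{-1})$, and then this solution is nonsingular.

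Thus $\det(a_1Q_1+\dotsb+a_tQ_t)$ is a nonzero polynomial of degree $n$ in $a$, and it is nonzero at some $a\in\{0,\dotsc,n\}^t$. Let $Q$ be the corresponding solution. The norm of $\det Q$ is a nonzero integer $\ll L^{O(1)}$, so it has $O(1)$ prime factors $\geq L$.
\end{proof}

We fix $B$, $E$ and $Q$ as in the lemma, and write $\langle v,w\rangle:=v^TQw$. A prime in $[L,2L]$ is \emph{good} if it is odd and does not divide the norm of $\det Q$.

\subsection{Self-dual lattices}

\begin{lemma}\label{count}
For $1\leq j\leq n$ and distinct good primes $p$ and $q$, we have
\[\#\mcR_j(p,p)\ll L^{j(n-1)},\qquad\#\mcR_j(p,q)\ll1.\]
\end{lemma}

\begin{proof}
If two returns satisfy $g\ZZ^n=g'\ZZ^n$, then $g^{-1}g'$ is an element of $\Gamma$, and it is bounded by \eqref{bounded}. So the lattice $g\ZZ^n$ determines $g$ up to $O(1)$ choices.

\emph{Equal primes.} By \eqref{degree}, it suffices to show that each $\alpha$ gives rise to $O(1)$ lattices $g\ZZ^n$. The lattice
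\[Y:=\ZZ^n+g\ZZ^n\]
lies between $\ZZ^n$ and $\alpha^{-1}\ZZ^n$. Hence there are only $j+1$ possibilities for it, and $Y/\ZZ^n$ is cyclic. We claim that $Y$ determines $g\ZZ^n$.

Suppose that $g$ and $g'$ give the same $Y$. Let $\mcO$ be the local ring of $E$ at a prime above $p$. Then $Q\in\GL_n(\mcO)$, and $g$ and $g'$ preserve $Q$ by \eqref{similitude}. So the three $\mcO$-lattices $\mcO^n$, $g\mcO^n$, $g'\mcO^n$ are self-dual with respect to $\langle\cdot,\cdot\rangle$, and the dual of $\mcO Y$ is
\[Y^\vee=\mcO^n\cap g\mcO^n=\mcO^n\cap g'\mcO^n.\]
Represent one generator of $Y/\ZZ^n$ both by $v\in g\ZZ^n$ and by $v'\in g'\ZZ^n$. Then $\mcO Y=\mcO^n+\mcO v=\mcO^n+\mcO v'$, whence
\[g\mcO^n=Y^\vee+\mcO v,\qquad g'\mcO^n=Y^\vee+\mcO v'.\]
The difference $w:=v'-v\in\ZZ^n$ satisfies
\[2\langle v,w\rangle=\langle v',v'\rangle-\langle v,v\rangle-\langle w,w\rangle\in\mcO.\]
As $p$ is odd, this shows that $w\in Y^\vee$, and so $g\mcO^n=g'\mcO^n$. Therefore $g^{-1}g'$ lies in $\GL_n(\mcO)\cap\GL_n(\ZZ[1/p])=\Gamma$, as claimed.

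\emph{Distinct primes.} Reduce \eqref{similitude} modulo a prime of $E$ above $q$. The form $Q$ stays nondegenerate, and $g=\alpha^{-1}\beta$ becomes a matrix of rank $n-1$. The factor $|\det g|^{2/n}$ lies in $E$ by \eqref{similitude}, and it reduces to zero because its $n$-th power is $(q/p)^{2j}$. So the image of the reduction of $g$ is a totally isotropic subspace of dimension $n-1$. This forces $n-1\leq n/2$. Hence $\mcR_j(p,q)$ is empty for $n\geq3$.

For $n=2$, put $N:=(pq)^j$. The lattice $p^jg\ZZ^2\subseteq\ZZ^2$ has cyclic quotient of order $N$, so it equals $\ZZ v+N\ZZ^2$ for a vector $v$ representing a point of $\mathbb P^1(\ZZ/N\ZZ)$. By \eqref{similitude}, $N$ divides $\langle v,v\rangle$. Modulo a prime of $E$ above $p$ or $q$, the binary form $Q$ has at most two projective zeros, and they are simple. By the uniqueness in Hensel's lemma, there are at most four choices for this point, and hence $O(1)$ choices for $g$. Finally, $g$ determines $(\alpha,\beta)$: the lattices $\ZZ^2$ and $g\ZZ^2$ have coprime indices in $\alpha^{-1}\ZZ^2$, so their sum is $\alpha^{-1}\ZZ^2$.
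\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
By Lemma~\ref{form}, there are $\gg L/\log L$ good primes. At least a proportion $1/n$ of them satisfy the bound of Lemma~\ref{hecke} with a common index $j$. Let $\mcP$ be the set of these primes, and apply \eqref{amplified}.

For the pairs in $\mcR_j(p,q)$ we use Lemma~\ref{count} and the first bound in \eqref{Fbounds}. For the other pairs we use the second bound in \eqref{Fbounds}. By \eqref{bounded}, each triple $(p,q,\alpha)$ admits only $O(L^{n^3})$ matrices $\beta$ with a nonzero contribution, because $\beta$ is determined by the integral matrix $p^jg$. In view of \eqref{degree}, we obtain
\[\|\Phi(x)\|^2\ll\frac{\mcZ}{\#\mcP}+\frac{\mcZ}{L^{j(n-1)}}+L^{n^3}\Bigl(R^{n^2}\mcZ^{5/6}+\mcZ\,(RL^{-B})^{-c}\Bigr).\]
With $R:=L^{B+(n^3+1)/c}$, this becomes
\[\|\Phi(x)\|^2\ll\mcZ L^{-1/2}+L^A\mcZ^{5/6},\]
where $A>0$ depends only on $n$. Since $\mcZ\gg1$ by Lemma~\ref{sizes}, we can choose $L\asymp_\Omega\mcZ^{1/(6A+6)}$ and still have $L$ sufficiently large in terms of $\Omega$. The second term is then $O(\mcZ/L)$, and we conclude that
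\[\|\Phi(x)\|\ll_\Omega\mcZ^{1/2-\delta},\qquad\delta:=\frac1{24(A+1)},\]
uniformly for $x\in\Omega$.\qed

\end{document}
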